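\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\IR{\mathbb R}
\def\eps{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tg}{\tilde g}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}

\title[Sharp integrability of conformal metrics]{Sharp integrability of conformal metrics with large first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, for every $p>0$, the optimal integrability of unit volume conformal metrics whose scalar curvature is bounded in $L^p$ and whose first eigenvalue stays above that of the round sphere. For $p=n/2$ no smallness is required, and the exponent of integrability is a step function of the curvature bound.
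\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected Riemannian manifold $(M,g)$ of dimension $n\geq3$. A smooth function $u>0$ defines the metric $\tg=u^{4/(n-2)}g$, with volume measure $dV_{\tg}=u^{2^\star}dV_g$, where $2^\star=2n/(n-2)$. Its scalar curvature $\tilde R$ is given by
\begin{equation}\label{Yamabe}
\Delta u+c_nR_gu=c_n\tilde Ru^{2^\star-1},\qquad c_n=\frac{n-2}{4(n-1)},
\end{equation}
where $\Delta\geq0$ is the Laplacian of $g$. We ask how large $u$ can be if $\tilde R$ is bounded in $L^p$ and $\lambda_1(M,\tg)$ is bounded from below. Two invariants of the unit sphere enter the answer,
\[
\Lambda_n=n\vol(S^n)^{2/n}\quad\text{and}\quad A_n=(n(n-1))^{n/2}\vol(S^n).
\]
They are its normalized first eigenvalue and its integral of $R^{n/2}$.

For $p>n/2$ the question goes back to work on isospectral metrics \cite{BPY,CY,Gursky}. Matthiesen \cite{M} proved that in this range unit volume metrics with $\lambda_1\geq B>\Lambda_n$ have $u$ bounded in $W^{2,p}$ and bounded away from zero. See \cite{LZ} for the bubbling that occurs without an eigenvalue bound, and \cite{Mcheik} for an analogue with $Q$-curvature.

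For $p=n/2$ uniform bounds fail \cite{CGW}, and the known results limit the amount of curvature. Aldana, Carron and Tapie \cite{ACT} bound $u$ in $L^{2^\star+\eps}$, with no spectral assumption, if $\int\tilde R_+^{n/2}dV_{\tg}\leq A<A_n$. They also obtain two-sided H\"older bounds for the distance if the curvature is small on small balls; see \cite{DLX} for related convergence results. Xu \cite{Xu} allows any $L^{n/2}$ bound and proves subsequential convergence of the distances if $\lambda_1$ is bounded below and the total scalar curvature stays below that of the sphere.

We extend the theorem of \cite{M} to all $p\geq1$, with an arbitrary bound on the positive part $\tilde R_+$ alone. The size of $u$ is measured by
\[
m(t)=\vol(\{u\geq t\},\tg).
\]

\begin{thm}\label{main}
Let $1\leq p<\infty$ and suppose that $\tg=u^{4/(n-2)}g$ satisfies
\begin{itemize}
\item[(i)] $\vol(M,\tg)=1$,
\item[(ii)] $\int_M\tilde R_+^p\,dV_{\tg}\leq A$,
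\item[(iii)] $\lambda_1(M,\tg)\geq B>\Lambda_n$.
\end{itemize}
Then the following holds for all $t\geq2$, with $C=C(M,g,p,A,B)$.
\begin{itemize}
\item[(a)] If $p<n/2$, then
\[
m(t)\leq C(\log t)^{-\gamma},\qquad \gamma=\max\Big\{2p,\ 1+\frac{n-2}{n-2p}\Big\}.
\]
\item[(b)] If $p=n/2$ and $N=\lfloor A/A_n\rfloor$, then
\[
m(t)\leq\begin{cases}
Ct^{-n/(2N)}\exp\big(C(\log t)^{1-2/n}\big)&\text{if }N\geq1,\\
C\exp\big(-C^{-1}(\log t)^{n/(n-2)}\big)&\text{if }N=0.
\end{cases}
\]
\item[(c)] If $p>n/2$, then $u\leq C$.
\end{itemize}
\end{thm}

Thus, for $p=n/2$, the function $u$ is bounded in $L^q(M,g)$ for all
\begin{equation}\label{qN}
q<q_N:=\frac{2n}{n-2}+\frac{n}{2N}\qquad(q_0=\infty).
\end{equation}
Part (c) contains the theorem of \cite{M}. Indeed, if $\tilde R_-$ is bounded in $L^p$ as well, then (c) bounds $\Delta u/u$ in $L^p(M,g)$, and the Harnack inequality and the elliptic $L^p$ estimates apply.

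All of these rates are optimal, and so is the range of $p$.

\begin{thm}\label{sharp}
Let $0<p\leq n/2$. Suppose that $g$ has unit volume, $\lambda_1(M,g)>B>\Lambda_n$ and $A_0:=\int_M(R_g)_+^p\,dV_g<A$. In each of the following cases there is $c>0$ such that, for arbitrarily large $t$, some $u$ with \textup{(i)--(iii)} satisfies the stated bound.
\begin{itemize}
\item[(a)] If $p<1$: $m(t)\geq c$.
\item[(b)] If $1\leq p<n/2$: $m(t)\geq c(\log t)^{-\gamma}$.
\item[(c)] If $p=n/2$ and $N\geq1$ is an integer with $A_0+NA_n<A$:
\[
m(t)\geq ct^{-n/(2N)}\exp\big(c(\log t)^{1-2/n}\big).
\]
\item[(d)] If $p=n/2$: $m(t)\geq c\exp\big(-c^{-1}(\log t)^{n/(n-2)}\big)$.
\end{itemize}
\end{thm}

\begin{rem}
By \cite{Petrides}, each non-round conformal class contains such a metric $g$ for suitable $A,B$. The torus $\IR^n/\mathbb Z^n$ has $\lambda_1=4\pi^2>\Lambda_n$ and $A_0=0$, so there the exponent $q_N$ is optimal for every $A>0$; for $A=NA_n$ see Remark \ref{borderline}. In a general class the two theorems determine the best $N$ only up to the additive constant $1+A_0/A_n$. M\"obius transformations of $S^n$ show that Theorem \ref{main} fails for $B=\Lambda_n$.
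\end{rem}

Theorem \ref{main} is proved in Section \ref{proof_main} and Theorem \ref{sharp} in Section \ref{examples}. In Section \ref{appl} we deduce Sobolev bounds and sharp H\"older bounds for the distance when $p=n/2$, and we treat the round conformal class.

\section{Proof of the main theorem}\label{proof_main}

We follow the flux of $\nabla u$ through the level sets of $u$, a device familiar from symmetrization \cite{Talenti}. The eigenvalue bounds this flux from below and the curvature bounds it from above. This reduces the theorem to inequalities between sequences. For $p=n/2$ we show that $u$ makes at most $N$ long ascents, since each of them uses up almost the curvature of a whole sphere. The eigenvalue then limits the height of each ascent.

Balls, gradients and $L^q$ norms are those of $g$. In this section $C$ stands for varying constants which depend only on $(M,g),p,A,B$. Until the final proof we assume (i)--(iii) with $1\leq p\leq n/2$.

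\subsection{Estimates on superlevel sets}

The inequality $B>\Lambda_n$ enters only through the following result. Everywhere else $B>0$ suffices.

\begin{prop}[{\cite[Section 2.1]{M}}]\label{nonconc}
Under \textup{(i)} and \textup{(iii)}, to each $\delta>0$ corresponds $r=r(M,g,B,\delta)>0$ such that every ball of radius $r$ has $\tg$-volume less than $\delta$.
\end{prop}

\begin{lem}\label{median}
There is $t_0=t_0(M,g,p,A,B)\geq1$ with $m(t_0)\leq1/2$.
\end{lem}

\begin{proof}
Testing \eqref{Yamabe} with $u$ gives $\|\nabla u\|_2\leq C$. Given $\delta$, take a small $r$ as in Proposition \ref{nonconc} and cover $M$ by balls $B_i$ of radius $r$, with overlap bounded in terms of $(M,g)$. For $w=(u-t/2)_+$ the Sobolev inequality on $B_i$ yields
\[
\int_{B_i}w^{2^\star}dV_g\leq\delta^{2/n}\|w\|_{L^{2^\star}(B_i)}^2\leq C\delta^{2/n}\int_{B_i}\big(|\nabla w|^2+r^{-2}w^2\big)dV_g.
\]
We have $\|w\|_2^2\leq(t/2)^{2-2^\star}$, and $u\leq2w$ on $\{u\geq t\}$. Summing over $i$ gives $m(t)\leq C\delta^{2/n}(1+r^{-2}t^{2-2^\star})$. Choose first $\delta$ and then $t$.
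\end{proof}

Let $S=c_nA_n^{2/n}$ be the sharp Sobolev constant of $\IR^n$, and fix $0<\eta<S/2$. If $p=n/2$, we use $A<(N+1)A_n$ to choose $\eta$ so small that
\begin{equation}\label{eta}
(c_nA^{2/n}+\eta)^{n/2}<(N+1)(S-2\eta)^{n/2}.
\end{equation}
Put $W=c_n\tilde R_++\eta$. After enlarging $t_0$, equation \eqref{Yamabe} gives
\begin{equation}\label{sub}
\Delta u\leq Wu^{2^\star-1}\quad\text{on }\{u\geq t_0\}.
\end{equation}
Moreover, we may assume that every Lipschitz function $\psi$ vanishing on $\{u<t_0\}$ satisfies
\begin{align}
(S-\eta)\|\psi\|_{2^\star}^2&\leq\|\nabla\psi\|_2^2,\label{sob}\\
\frac B2\int_M\psi^2dV_{\tg}&\leq\int_Mu^2|\nabla\psi|^2dV_g.\label{poin}
\end{align}
For \eqref{sob}, use Aubin's inequality $(S-\eta/2)\|\psi\|_{2^\star}^2\leq\|\nabla\psi\|_2^2+C\|\psi\|_2^2$ from \cite{Aubin}. Its last term is absorbed for large $t_0$, because $\vol(\{u\geq t_0\},g)\leq t_0^{-2^\star}$. Inequality \eqref{poin} follows from (iii), because $(\int\psi\,dV_{\tg})^2\leq\frac12\int\psi^2dV_{\tg}$.

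Let $f=\log(u/t_0)$. For integers $j\geq0$ put $\Omega_j=\{j\leq f<j+1\}$ and
\[
\mu_j=\vol(\Omega_j,\tg),\qquad m_j=\sum_{i\geq j}\mu_i=m(t_0e^j),\qquad\kappa_j=\int_{\Omega_j}W^pdV_{\tg}.
\]
By Minkowski's inequality,
\begin{equation}\label{kappa}
\sum_j\kappa_j\leq(c_nA^{1/p}+\eta)^p.
\end{equation}
Finally, for real $s\geq0$ define
\[
E(s)=\int_{\{f\geq s\}}e^{s-f}W\,dV_{\tg},\qquad E_j=E(j).
\]
The function $e^{-s}E(s)$ is nonincreasing and vanishes for large $s$. In particular, $E\leq eE_j$ on $[j,j+1]$. If $s\geq0$ is a regular value of $f$, the divergence theorem and \eqref{sub} give
\[
\int_{\{f=s\}}u|\nabla u|=t_0e^s\int_{\{f>s\}}\Delta u\,dV_g\leq E(s).
\]
By Sard's theorem and the coarea formula, every Borel function $h\geq0$ on $[0,\infty)$ therefore satisfies
\begin{equation}\label{flux}
\int_{\{f\geq0\}}h(f)|\nabla u|^2dV_g\leq\int_0^\infty h(s)E(s)\,ds.
\end{equation}

\begin{lem}
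For all $j\geq0$ and all nonempty $I\subseteq\{0,\dots,j-1\}$,
\begin{align}
0\leq E_j-e^{-1}E_{j+1}&\leq\kappa_j^{1/p}\mu_j^{1-1/p},\label{EA}\\
\sum_{i\geq j}E_i&\leq Cm_j^{1-1/p},\label{EB}\\
\mu_{j+1}^{1-2/n}&\leq CE_j,\label{EC}\\
m_j&\leq C|I|^{-2}\sum_{i\in I}E_i.\label{ED}
\end{align}
\end{lem}

\begin{proof}
The difference in \eqref{EA} equals $\int_{\Omega_j}e^{j-f}WdV_{\tg}$, and the sum in \eqref{EB} is at most $2\int_{\{f\geq j\}}WdV_{\tg}$. H\"older's inequality proves both claims.

The function $\psi=\min\{(u-t_0e^j)_+,(e-1)t_0e^j\}$ is at least $e^{-2}u$ on $\Omega_{j+1}$, and $\|\nabla\psi\|_2^2\leq eE_j$ by \eqref{flux}. So \eqref{sob} gives \eqref{EC}.

Let $\phi(s)$ be the measure of $(-\infty,s]\cap\bigcup_{i\in I}[i,i+1]$. Then $\phi(f)=|I|$ on $\{f\geq j\}$ and $u^2|\nabla\phi(f)|^2=\phi'(f)^2|\nabla u|^2$. Now \eqref{poin} and \eqref{flux} give \eqref{ED}.
\end{proof}

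\subsection{Exponents below $n/2$}

\begin{prop}\label{subcrit}
If $1\leq p<n/2$, then $m_j\leq Cj^{-\gamma}$ for all $j\geq1$.
\end{prop}

\begin{proof}
From \eqref{ED} with $I=\{j,\dots,2j-1\}$ and \eqref{EB} we get $m_{2j}\leq Cj^{-2}m_j^{1-1/p}$. The numbers $y_j=j^{2p}m_j$ thus satisfy $y_{2j}\leq Cy_j^{1-1/p}$ and $y_1\leq1$, so they are bounded along the powers of $2$. As $m_j$ is monotone, $m_j\leq Cj^{-2p}$.

For the second exponent let $\theta=(n-2p)/(n-2)\in(0,1]$, so that $\frac{n}{n-2}(1-\frac1p)=1-\frac\theta p$. Insert \eqref{EC} into \eqref{EA} and raise the result to the power $\theta$. For $j\geq1$ this gives
\[
E_j^\theta\leq e^{-\theta}E_{j+1}^\theta+C\kappa_j^{\theta/p}\big(E_{j-1}^\theta\big)^{1-\theta/p}.
\]
By H\"older's inequality and \eqref{kappa}, the finite sum $X=\sum_{j\geq0}E_j^\theta$ satisfies $X\leq E_0^\theta+e^{-\theta}X+CX^{1-\theta/p}$. Since $E_0\leq C$, we get $X\leq C$. Hence $E_i\leq Cj^{-1/\theta}$ for at least half of the indices $i<j$. Taking these indices as $I$ in \eqref{ED} gives $m_j\leq Cj^{-1-1/\theta}$.
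\end{proof}

\subsection{The critical exponent}

Let $p=n/2$ and $Q=Wu^{2^\star-2}$, so that $Q^{n/2}dV_g=W^{n/2}dV_{\tg}$. Fix $J\geq1$ with $\mu_J>0$ and write $\mu_J=e^{-T}$. We bound $J$ in terms of $T$ by sorting and counting the indices in $[1,J]$. The integer $\ell\geq1$ below will be fixed in Lemma \ref{peaks}.

\begin{defn}
An index $j\geq1$ is \emph{falling} if $E_{j+1}<E_j$. An index $j>\ell$ with $E_j>0$ is a \emph{record} if $E_i\leq E_j$ for $j-\ell\leq i\leq j$, and a \emph{peak} if $E_i\leq E_j$ for $|i-j|\leq\ell$.
\end{defn}

The first count is modelled on the limiting Sobolev inequalities of \cite{BW}.

\begin{lem}\label{falling}
At most $C(J+T)^{1-2/n}$ indices in $[1,J]$ are falling.
\end{lem}

\begin{proof}
Let $\cF$ be the union of the intervals $[j-1,j]$ over these indices $j$. We have to bound its measure $|\cF|$. If $s$ lies in such an interval, the set $\{f\geq j+1\}$ contributes $e^{s-j-1}E_{j+1}\leq e^{s-j-1}E_j\leq e^{-1}E(s)$ to $E(s)$. Therefore
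\begin{equation}\label{local}
E(s)\leq2\int_{\{s\leq f<j+1\}}Qu^2dV_g\leq Ce^{2s}\int_{\{f\geq s\}}Q\,dV_g.
\end{equation}

Let $s_k$ be the least $s\geq0$ with $\vol(\{f>s\},g)\leq2^{-k}$; thus $s_0=0$. Put
\[
\cF_k=\cF\cap[s_k,s_{k+1}],\qquad v_k=\|Q\|_{L^{n/2}(\{s_k<f\leq s_{k+1}\})}.
\]
Suppose that $|\cF_k|>0$, and let $\phi(s)=|\cF_k\cap(-\infty,s]|$. Then $\phi(f)=|\cF_k|$ on $\{f\geq s_{k+1}\}$, a set of $g$-volume at least $2^{-k-1}$. By \eqref{sob}, \eqref{flux}, \eqref{local} and H\"older's inequality,
\begin{align*}
|\cF_k|^22^{-k(1-2/n)}&\leq C\int_{\cF_k}e^{-2s}E(s)\,ds\leq C|\cF_k|\int_{\{f>s_k\}}Q\,dV_g\\
&\leq C|\cF_k|\sum_{i\geq k}2^{-i(1-2/n)}v_i.
\end{align*}
Young's convolution inequality now gives $\sum_k|\cF_k|^{n/2}\leq C\sum_kv_k^{n/2}\leq C$.

Since $\vol(\Omega_J,g)\geq(t_0e^{J+1})^{-2^\star}e^{-T}$, we have $s_K\geq J$ for some $K\leq C(J+T)$. Hence $|\cF|=\sum_{k<K}|\cF_k|\leq CK^{1-2/n}$.
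\end{proof}

As in \cite{ACT}, the number $A_n$ enters through the sharp Sobolev constant.

\begin{lem}\label{peaks}
There is $\ell=\ell(M,g,A,B)$ such that all peaks lie within distance $2\ell$ of a set $Z$ of at most $N$ integers.
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\ell$. Let $z$ be a peak. Let $\phi$ be $1$ on $[z,z+1]$, zero outside $(z-\ell,z+\ell+1)$, and linear on the two remaining intervals. Put $\psi=u\phi(f)$. Integration by parts, \eqref{sub} and \eqref{flux} give
\begin{align*}
\|\nabla\psi\|_2^2&=\int_M\big(\phi(f)^2u\Delta u+\phi'(f)^2|\nabla u|^2\big)dV_g\\
&\leq\Big(\sum_{|i-z|\leq\ell}\kappa_i\Big)^{2/n}\|\psi\|_{2^\star}^2+\frac{2e}{\ell}E_z.
\end{align*}
Since $E_{z+1}\leq E_z$, \eqref{EA} shows that $0<E_z\leq C\mu_z^{1-2/n}\leq C\|\psi\|_{2^\star}^2$. For large $\ell$ we conclude from \eqref{sob} that
\[
\sum_{|i-z|\leq\ell}\kappa_i\geq(S-2\eta)^{n/2}.
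\]
Let $Z$ be a maximal set of peaks with mutual distances greater than $2\ell$. By \eqref{eta} and \eqref{kappa} it has at most $N$ elements.
\end{proof}

\begin{lem}\label{ascent}
For each record $a\leq J$ there is a peak $z\geq a$ with
\[
\min\{z,J\}-a\leq H:=\tfrac2nT+CJ^{1-2/n}.
\]
\end{lem}

\begin{proof}
Put $a_0=a$. If the record $a_k$ is not a peak, let $a_{k+1}$ be the least $i>a_k$ with $E_i>E_{a_k}$. Then $a_{k+1}\leq a_k+\ell$, and $a_{k+1}$ is again a record. As $E_i=0$ for large $i$, this process ends at a peak $z$.

For $a_k\leq j<a_{k+1}$ we have $E_j\leq E_{a_{k+1}}\leq e^\ell E_{j+1}$. Also $E_{a-1}\leq E_a$. Thus
\[
x_j:=\log(E_{j+1}/E_j)\in[-\ell,1]\qquad\text{for }a-1\leq j<z.
\]
For $a\leq j<z$, \eqref{EA} and \eqref{EC} therefore give
\[
1-x_j\leq C(1-e^{x_j-1})\leq C\kappa_j^{2/n}e^{-x_{j-1}}\leq C\kappa_j^{2/n}.
\]
We may assume that $b=\min\{z,J\}$ exceeds $a$. Summation over $a\leq j<b$ and H\"older's inequality yield
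\[
b-a\leq\log(E_b/E_a)+CJ^{1-2/n}.
\]
Finally, $E_b\leq Cm_b^{1-2/n}$ by \eqref{EB}, and $m_b\leq CE_a$ by \eqref{ED} with $I=\{a\}$. Since $m_b\geq\mu_J$, it follows that $E_b/E_a\leq Cm_b^{-2/n}\leq Ce^{2T/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a) and (b) it suffices to estimate $m_j=m(t_0e^j)$. So (a) is Proposition \ref{subcrit}.

Let $p=n/2$. By Lemmas \ref{peaks} and \ref{ascent}, each record in $[1,J]$ lies in one of the intervals $[\min\{z,J\}-2\ell-H,\min\{z,J\}+2\ell]$ with $z\in Z$. So there are at most $N(H+4\ell+1)$ of them. If $j\in(\ell,J]$ is not a record, then $[j-\ell,j-1]$ contains a falling index. With Lemma \ref{falling} we arrive at
\[
J\leq\frac{2N}{n}T+C(J+T)^{1-2/n}.
\]
If $N\geq1$, then either $T\geq nJ/(2N)$ or $J+T\leq CJ$. In both cases
\[
\mu_J\leq\exp\Big(-\frac{n}{2N}J+CJ^{1-2/n}\Big).
\]
If $N=0$, then $\mu_J\leq\exp(J-C^{-1}J^{n/(n-2)})$. These bounds are trivial when $\mu_J=0$. Summing them over $J\geq j$ proves (b).

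Let $p>n/2$. By H\"older's inequality (b) applies, so $\|u\|_q\leq C$ for some $q>2^\star$. As in \cite{M}, it follows that
\[
\tilde R_+u^{2^\star-2}=\big(\tilde R_+u^{2^\star/p}\big)u^{2^\star(2/n-1/p)}
\]
is bounded in $L^r$, where $\frac1r=\frac1p+\frac{2^\star}q(\frac2n-\frac1p)<\frac2n$. Thus $\Delta u\leq Fu$ with $\|F\|_r\leq C$ and $r>n/2$. Moser's estimate for subsolutions \cite[Theorem 4.1]{HL} gives $\sup u\leq C\|u\|_2\leq C$.
\end{proof}

\section{Sharpness of the estimates}\label{examples}

We now assume the hypotheses of Theorem \ref{sharp} and write $\nu=(n-2)/2$. The constants $c,C>0$ do not depend on the parameters of the constructions, unless these have been fixed.

\subsection{A gluing lemma}

A \emph{profile} is a smooth radial function $U\geq1$ on $\IR^n$ with $|y||\nabla U|\leq nU$ and with $U=1$ for $|y|\geq1$. Its scalar curvature is $R_U=c_n^{-1}U^{1-2^\star}\Delta U$. We set
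\begin{align*}
\cV(r)&=\int_0^rU^{2^\star}s^{n-1}ds,&\cR(r)&=\int_r^\infty U^{-2}s^{1-n}ds,\\
\cH&=\sup_{0<r\leq1}\cV(r)\cR(r),&\cK&=\int_{\IR^n}(R_U)_+^pU^{2^\star}dy.
\end{align*}
Note that $1/n\leq\cV(1)\leq(n-2)\cH$.

\begin{lem}\label{glue}
For $0<K<A-A_0$ there is $\delta_0>0$ with the following property. Suppose that a profile $U$, a number $\eps>0$ and an integer $P\geq1$ satisfy
\[
\eps^2\cH\leq\delta_0,\qquad P\eps^n\cV(1)\leq\delta_0,\qquad P\eps^{n-2p}\cK\leq K.
\]
If $U\geq t$ on $\{|y|\leq r\}$, where $r\leq1$, then some $u$ with \textup{(i)--(iii)} has
\[
m(t/2)\geq cP\eps^nr^nt^{2^\star}.
\]
\end{lem}

\begin{proof}
Choose $P$ disjoint balls $B(x_i,\rho)$, where $\rho=cP^{-1/n}$ is less than half the injectivity radius. For small $\delta_0$ we have $\eps\leq\rho/2$. Put $u(\exp_{x_i}(\eps y))=U(y)$ on these balls and $u=1$ elsewhere. The volume of $\tg$ lies in $[1,1+C\delta_0]$.

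In normal polar coordinates the Laplacian of a radial function $u(s)$ differs from the Euclidean one by $O(s|u'|)$. Hence $|\tilde R-\eps^{-2}R_U|\leq C$ on $B(x_i,\eps)$. There the volume density is $1+O(\eps^2)$, and these balls have total $\tg$-volume at most $C\delta_0$. So $\int\tilde R_+^pdV_{\tg}\leq A_0+K+o(1)$ as $\delta_0\to0$, which gives (ii).

For the eigenvalue we use Muckenhoupt's inequality \cite{Muck}: for positive weights $h_1,h_2$,
\[
\int_0^\eps(\phi-\phi(\eps))^2h_1\leq4\sup_{0<s<\eps}\Big(\int_0^sh_1\int_s^\eps h_2^{-1}\Big)\int_0^\eps\phi'^2h_2.
\]
Restrict $\phi\in C^\infty(M)$ to a geodesic ray from $x_i$. This inequality and the Cauchy--Schwarz inequality give, respectively,
\begin{align*}
\int_0^\eps\phi^2u^{2^\star}s^{n-1}ds&\leq8\eps^2\cH\int_0^\eps\phi'^2u^2s^{n-1}ds+2\eps^n\cV(1)\phi(\eps)^2,\\
\phi(\eps)^2&\leq C\int_\eps^\rho\big(\rho^{-n}\phi^2+\eps^{2-n}\phi'^2\big)s^{n-1}ds.
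\end{align*}
Integrating over all rays and summing over $i$, we obtain
\[
\int_M\phi^2dV_{\tg}\leq(1+C\delta_0)\int_M\phi^2dV_g+C\delta_0\int_Mu^2|\nabla\phi|^2dV_g.
\]
Apply this after subtracting the $g$-mean of $\phi$. The left side is at least the $\tg$-variance of $\phi$. Since $u\geq1$, we find
\[
\lambda_1(M,\tg)^{-1}\leq(1+C\delta_0)\lambda_1(M,g)^{-1}+C\delta_0,
\]
which gives (iii) for small $\delta_0$. Finally, multiply $u$ by a constant in $[1/2,1]$ to achieve (i). This preserves (iii), and also (ii) because $p\leq n/2$. The balls $B(x_i,\eps r)$ give the bound on $m(t/2)$.
\end{proof}

\subsection{Construction of the profiles}

As in \cite{CGW}, we glue in round spheres. Here their necks must be wide enough to preserve (iii). For $0<a\leq1\leq D$ the function
\[
w_a(y)=\Big(\frac{a}{a^2D^{-2}+|y|^2}\Big)^\nu
\]
defines a sphere of radius $D/2$. It satisfies $\Delta w_a=n(n-2)D^{-2}w_a^{2^\star-1}$, and $w_a\geq c(D^2/a)^\nu$ for $|y|\leq a/D$. Direct integration gives
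\begin{equation}\label{bubble}
\begin{split}
\int_0^rw_a^{2^\star}s^{n-1}ds&\leq CD^n\min\{1,(rD/a)^n\},\\
\int_r^aw_a^{-2}s^{1-n}ds&\leq C+CD^{2-n}(rD/a)^{2-n}\qquad(r\leq a).
\end{split}
\end{equation}
The product of the two right sides is at most $CD^n$.

Let $\chi$ be a smooth convex function which equals $\max\{1,x\}$ for $|x-1|\geq1/2$. Then $\chi(x)\geq\max\{1,x\}$, $0\leq\chi'\leq1$ and $\Delta\chi(w)\leq(\Delta w)_+$. If $w>0$ is smooth and radial, $|y||\nabla w|\leq nw$, and $w\leq1/2$ for $|y|\geq1$, then $\chi(w)$ is a profile.

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Given $t\geq2$, let $\xi$ be a symmetric mollification of $\min\{x,t\}$ at scale $\tau<1$, and let $U=\chi(\xi(|y|^{2-n}/2))$. Then $U=t$ for $|y|\leq r=(4t)^{-1/(n-2)}$. Uniformly in $\tau$ we have $\cV(1)\leq C_1r^nt^{2^\star}$, with $C_1=C_1(n)$, and $\cH\leq C(t)$. The function $(\Delta U)_+$ is at most $C(t)/\tau$ and is supported in a set of measure at most $C(t)\tau$. So $\cK\leq C(t)\tau^{1-p}$. Choose a large $P$, define $\eps$ by $C_1P\eps^nr^nt^{2^\star}=\delta_0$, and then take $\tau$ small. Lemma \ref{glue} gives $m(t/2)\geq c$.

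\smallskip
(b) We attach spheres to the ends of long cylinders. For large $L$ and small $\delta$ put $\beta=\max\{1,1/(n-2p)\}$ and
\[
a=e^{-L},\quad D^n=L^{2\beta-1},\quad\eps=\delta L^{-\beta},\quad P=\big\lceil L^{\beta(n-2p)-1}\big\rceil.
\]
Note that $D^{n-2p}\leq L\leq D^n$. Let $w=(a^2+|y|^2)^{-\nu/2}$ and $U=\chi((w+w_a)/4)$. Then $U$ is comparable to $|y|^{-\nu}$ for $a\leq|y|\leq1$, and to $w_a$ for $|y|\leq a$. The first region contributes at most $CL$ to $\cV$ and to $\cR$. By \eqref{bubble},
\[
\cV(1)\leq CD^n,\qquad\cH\leq CLD^n=CL^{2\beta}.
\]
Since $|\Delta w|\leq Cw^{2^\star-1}$, we have $R_U\leq C(w/U)^{2^\star-1}+CD^{-2}$. As $w\leq4U$ and $p\geq1$, this gives
\[
\cK\leq C\int_{|y|\leq1}\big(w^{2^\star-1}U+D^{-2p}U^{2^\star}\big)dy\leq C(L+D^{n-2p})\leq CL.
\]
Here we used $w^{2^\star-1}U\leq Ca^{-2}|y|^{2-n}$ for $|y|\leq a$. Thus $\eps^2\cH\leq C\delta^2$ and $P\eps^{n-2p}\cK\leq C\delta^{n-2p}$, while $P\eps^nD^n$ is comparable to $\delta^nL^{-2-2\beta(p-1)}=\delta^nL^{-\gamma}$. For a small fixed $\delta$, Lemma \ref{glue} applies with $r=a/D$ and $t=c(D^2/a)^\nu$. It gives $m(t/2)\geq cL^{-\gamma}$, and $\log t$ is comparable to $L$.

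\smallskip
(c) We first build a chain of $N$ spheres. For $D\geq2$ and $a_i=D^{-2i}$ let
\[
w=\frac1{2N}\sum_{i=0}^{N-1}w_{a_i},\qquad U_0=\chi(w),
\]
and mark the quantities of $U_0$ with an index $0$. We have
\[
\frac{(\Delta U_0)_+}{U_0}\leq\frac{\Delta w}{w}\leq\max_i\frac{\Delta w_{a_i}}{w_{a_i}},
\]
so $\cK_0\leq NA_n$. By \eqref{bubble}, each interval $[a_{i+1},a_i]$ with $i<N$ contributes at most $C$ to $\cR_0$. Hence, on $(0,1]$, the functions $\cV_0$ and $\cR_0$ are bounded by the right sides of \eqref{bubble} with $a=a_{N-1}$. Consequently
\begin{equation}\label{chain}
\cH_0\leq CD^n,\qquad U_0\geq cD^{2N\nu}\quad\text{for }|y|\leq D^{1-2N}.
\end{equation}

We spend the remaining curvature on lifting the chain slowly. Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For small $\delta$ and large $L$ put
\[
b=\delta L^{1-2/n},\qquad Y(y)=\exp\big(b\,\zeta(-L^{-1}\log|y|)\big),\qquad U(y)=Y(y)U_0(e^Ly).
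\]
Since $|\Delta Y|/Y\leq C(b/L)|y|^{-2}$, we get $\cK\leq NA_n+C\delta^{n/2}$. Fix $\delta$ so that this bound is less than $A-A_0$.

On $[e^{-L},1]$ the function $\varrho(r)=rY(r)^{1/\nu}$ increases from $\lambda:=e^{b/\nu-L}$ to $1$, and $r\varrho'\geq\varrho/2$. The integrands of $\cV$ and $\cR$ are $\varrho^n/r$ and $\varrho^{2-n}/r$ there. It follows that
\begin{align*}
\cV(r)&\leq\lambda^n\cV_0(1)+C\varrho^n,&\cR(r)&\leq C\varrho^{2-n}&&(e^{-L}\leq r\leq1),\\
\cV(r)&=\lambda^n\cV_0(e^Lr),&\cR(r)&\leq\lambda^{2-n}(\cR_0(e^Lr)+C)&&(r\leq e^{-L}).
\end{align*}
So $\cH\leq C(1+\lambda^2\cH_0)$, which is bounded if we choose $D^n=\lambda^{-2}$. Now Lemma \ref{glue} applies with $P=1$, a small fixed $\eps$, and
\begin{equation}\label{top}
r=e^{-L}D^{1-2N}=e^{-b/\nu}D^{-\nu-2N},\qquad t=ce^bD^{2N\nu}.
\end{equation}
It gives $m(t/2)\geq cD^{-n\nu}\geq ct^{-n/(2N)}e^{nb/(2N)}$. Again $\log t$ is comparable to $L$, and (c) follows.

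\smallskip
(d) Repeat the last construction with $U_0=1$, $r=e^{-L}$ and $t=e^b$. Then $m(t/2)\geq ce^{-nL}$ and $L=(\delta^{-1}\log t)^{n/(n-2)}$.
\end{proof}

\begin{rem}\label{borderline}
If $g$ is flat, the gluing causes no error in the curvature, and $K=A$ is allowed in Lemma \ref{glue}. For $A=NA_n$ take $U=U_0$, $P=1$ and $\eps^2=cD^{-n}$. By \eqref{chain} we still obtain $m(t)\geq ct^{-n/(2N)}$ for arbitrarily large $t$.
\end{rem}

\section{Applications}\label{appl}

\subsection{Regularity at the critical exponent}

With a two-sided curvature bound, Theorem \ref{main} gives the following endpoint version of \cite{M}. Put
\[
s_N=\frac n2\cdot\frac{n-2+4N}{n-2+(n+2)N},\qquad\alpha_N=\frac{n-2}{n-2+4N}.
\]

\begin{thm}\label{reg}
Assume \textup{(i)}, \textup{(iii)} and $\int_M|\tilde R|^{n/2}dV_{\tg}\leq A'$. Let \textup{(ii)} hold with $p=n/2$ and $A\leq A'$, and let $N=\lfloor A/A_n\rfloor$. For $1<s<s_N$, $1\leq q<\infty$ and $0<\alpha<\alpha_N$, $\beta>1$,
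\[
\|u\|_{W^{2,s}}+\|u^{-1}\|_q\leq C,\qquad C^{-1}d_g^{\,\beta}\leq d_{\tg}\leq Cd_g^{\,\alpha}.
\]
Here $C$ depends only on $(M,g),A,A',B$ and the exponents.
\end{thm}

\begin{proof}
By \eqref{Yamabe}, $F=|\Delta u|/u$ is bounded in $L^{n/2}$. Since $1/s_N=2/n+1/q_N$, \eqref{qN} bounds $\Delta u$ in $L^s$, and hence $u$ in $W^{2,s}$. Next, $|\nabla d_{\tg}(x,\cdot)|\leq u^{2/(n-2)}$. As in \cite{ACT}, Morrey's inequality turns \eqref{qN} into the upper bound for $d_{\tg}$, because $\alpha_N=1-2^\star/q_N$.

Integrating $\Delta\log u=\Delta u/u+|\nabla\log u|^2$ bounds $\|\nabla\log u\|_2$. By Lemma \ref{median}, for small $c$ the set $\{c\leq u\leq t_0\}$ has $\tg$-volume at least $1/4$, and so $g$-volume at least $t_0^{-2^\star}/4$. The Poincar\'e inequality therefore bounds the mean of $\log u$. As $\Delta\log u\geq-F$, Green's representation formula with a nonnegative Green function gives
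\begin{equation}\label{green}
\log u\geq-C-C\,\mathcal IF,\qquad\mathcal IF(x)=\int_Md_g(x,z)^{2-n}F(z)\,dV_g(z).
\end{equation}
By Young's inequality, $\|\mathcal IF\|_k\leq Ck^{1-2/n}$ for all $k\geq1$. Expanding the exponential, we obtain the bound on $\|u^{-1}\|_q$.

Let $d=d_g(x,y)>0$. Take a curve $\omega$ from $x$ to $y$ with unit $g$-speed, and stop it when it first reaches distance $d$ from $x$. Put $h(\tau)=\max_{\tau'\leq\tau}d_g(x,\omega(\tau'))$, and let $\sigma$ be the image of $d^{-1}h'(\tau)d\tau$ under $\omega$. This is a probability measure on $\overline{B(x,d)}$. Since $h'=0$ where $h\neq d_g(x,\omega)$, we have $\sigma(B(z,r))\leq2r/d$. The function $z\mapsto\sigma(B(z,r))$ has integral at most $Cr^n$, so its $L^{n/(n-2)}$ norm is at most $Cr^{n-2}(r/d)^{2/n}$. On $B(x,2d)$ the potential of $\sigma$ satisfies
\[
\mathcal I\sigma(z)\leq Cd^{2-n}+C\int_0^{3d}\sigma(B(z,r))r^{1-n}dr,
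\]
and elsewhere $\mathcal I\sigma(z)\leq Cd_g(x,z)^{2-n}$. Thus
\[
\int\mathcal IF\,d\sigma\leq\|F\|_{n/2}\|\mathcal I\sigma\|_{n/(n-2)}\leq C(1+|\log d|)^{1-2/n}.
\]
By $h'\leq1$, Jensen's inequality and \eqref{green}, the $\tg$-length of $\omega$ is at least
\[
d\int u^{2/(n-2)}d\sigma\geq d\exp\big(-C(1+|\log d|)^{1-2/n}\big)\geq C^{-1}d^{\,\beta}.\qedhere
\]
\end{proof}

\begin{rem}
The examples for Theorem \ref{sharp}(c) also have $\tilde R_-$ bounded in $L^{n/2}$. Indeed, for large $D$ the term $\chi''(w)|\nabla w|^2$ is bounded, because it is supported where $w\leq3/2$, and there $|y|\geq c$. These examples are unbounded in $L^{q_N}$, and hence in $W^{2,s_N}$. With $r$ as in \eqref{top}, the centre of $B(x_1,\eps r)$ has $\tg$-distance at least $cD^{-\nu}=c\,e^{b\alpha_N/\nu}r^{\alpha_N}$ from its boundary. So for $N\geq1$ neither $s=s_N$ nor $\alpha=\alpha_N$ can be allowed in Theorem \ref{reg}.
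\end{rem}

\subsection{The round conformal class}

On $(S^n,g_{st.})$ no conformal metric satisfies (i) and (iii). There any positive eigenvalue bound will do.

\begin{thm}
Let $(M,g)=(S^n,g_{st.})$, and replace \textup{(iii)} by $\lambda_1(S^n,\tg)\geq B>0$. Then the conclusions of Theorems \ref{main} and \ref{reg} hold for the pullback of $\tg$ by a suitable M\"obius transformation.
\end{thm}

\begin{proof}
By Hersch's lemma \cite{Hersch}, some pullback has its centre of mass at the origin of $\IR^{n+1}$. If $v=\vol(B(x,\pi/3),\tg)$, this gives $0\geq v/2-(1-v)$, so $v\leq2/3$. Let $\psi$ be the logarithmic cutoff which is $1$ on $B(x,r)$ and $0$ outside $B(x,\pi/3)$. By H\"older's inequality and conformal invariance,
\[
\frac B3\vol(B(x,r),\tg)\leq\int_{S^n}|d\psi|_{\tg}^2\,dV_{\tg}\leq\|\nabla\psi\|_n^2.
\]
The right side tends to $0$ with $r$. This replaces Proposition \ref{nonconc}, the only place where $B>\Lambda_n$ was used.
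\end{proof}

\end{document}
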